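\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathcal{A}}
\newcommand\T{\mathcal{T}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\dist{\operatorname{dist}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\eps{\varepsilon}
\newcommand\wh{\widehat}

\begin{document}

\title[The phase of a partial rotation or inversion]{The phase of a partial rotation or inversion
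for interacting lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state expectation of an $n$-fold rotation or an inversion which is applied only
to a bounded region of a gapped system of lattice fermions. Shiozaki, Shapourian and Ryu predicted
that the phase of this exponentially small number is a quantized topological invariant. We prove
this for free and for weakly interacting fermions with an antiperiodic lift of the symmetry, in every
dimension and without translation invariance. Up to an exponentially small relative error, the
expectation equals $e^{i\Theta}(\Tr\rho^n)^{1/n}$, where $\rho$ is the reduced density matrix of the
region. The angle $\Theta$ does not depend on the interaction or on the region, and is computed by an
equivariant index. We also show that some restriction on the interaction is necessary: a state in the
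trivial phase can give the wrong value on arbitrarily large regions.
\end{abstract}
\maketitle
\tableofcontents

%------------------------------------------------------------
\section{Introduction}

A widely used way of recognizing a topological phase from a single ground state is to apply a point
group symmetry to a large region $D$, leave the rest of the system alone, and take the overlap with
the original state. For reflections of spin chains this method is due to Pollmann and Turner
\cite{PT}. Shiozaki, Shapourian and Ryu \cite{SSR1,SSR2} extended it to fermions and to higher
dimensions. They predicted \cite[(1.11)]{SSR2} that, generically, the modulus of the overlap decays
exponentially in the area of $\partial D$, while its phase is quantized and is an invariant of the
state. The phase is expected to be the partition function of a topological field theory on a lens
space or a real projective space. For instance, a partial inversion should detect the $\ZZ_{16}$
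invariant of three-dimensional superconductors. Partial rotations have since become a basic tool in
the study of crystalline phases, see \cite{ZMKB} and the review \cite{MB}.

The evidence for the prediction consists of solvable models, numerical calculations, and field
theory. The analytic derivations in \cite{SSR2,ZMKB} assume that the reduced density matrix $\rho_D$
is a thermal state of a conformal field theory on $\partial D$. We know of no proof for general
lattice models in dimension greater than one, even without interactions. The closest general result
is that of Gass and Levin \cite{GL2}, who derive a universal phase for a different kind of probe,
built from on-site permutations of replicas, for non-interacting fermions in the plane. One
difficulty is that the overlap is exponentially small. The usual quasi-local approximations for
gapped states have additive errors, and these errors are larger than the quantity to be computed.

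Our main result is Theorem~\ref{T:main}. It concerns a symmetry $U$ which covers an orthogonal map of
order $n$ acting freely away from the origin, and which satisfies $U^n=(-1)^{n+1}$. It says that
{\em for a gapped free fermion system with a weak symmetric interaction, the expectation of the
partial symmetry is $e^{i\Theta}(\Tr\rho_D^n)^{1/n}$, up to a relative error which is exponentially
small in the inner radius of $D$. The angle $\Theta$ depends neither on $D$ nor on the interaction}.
The permitted strength of the interaction is independent of $D$. The region may have any invariant
shape, and disorder, magnetic fields and pairing terms are allowed.

We then show (Theorem~\ref{T:quant}) that {\em $\Theta$ is quantized and is given by an equivariant
index}. This yields the predicted eighth roots of unity in dimension one, the sixteenth roots of unity
in dimension three, and the predicted dependence on the chiral central charge in dimension two.

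One may ask whether the phase is constant on an entire gapped phase of matter. The answer is no.
In Theorem~\ref{T:counter} we construct {\em a state, connected to the vacuum by symmetric gapped
finite range Hamiltonians, in which the partial six-fold rotation of every hexagon centered at the
origin has a negative expectation}. This state is fine-tuned. We do not decide whether the prediction
holds for generic strongly interacting states.

The plan of the paper is the following.

In Section~\ref{S:prelim} we fix the notation and collect some facts about lattice fermions.

In Section~\ref{S:main} we state the main theorem and prove it for free fermions.

In Section~\ref{S:quant} we prove the invariance and the quantization of $\Theta$ and compute it in
examples.

In Section~\ref{S:weak} we prove the main theorem for interacting fermions.

In Section~\ref{S:counter} we construct the counterexample at strong coupling.

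%------------------------------------------------------------
\section{Preliminaries on lattice fermions}\label{S:prelim}

\subsection{The setting}
Let $d\ge1$, $n\ge 2$, and let $g\in O(d)$ be an element of order $n$ such that $g^m$ has no non-zero
fixed vector for $0<m<n$. Thus, for some $\kappa\in(0,2]$,
\begin{equation}\label{E:kappa}
   |x-g^mx|\ \ge\ \kappa|x|,\qquad x\in\RR^d,\quad 0<m<n.
\end{equation}
The main examples are the inversion $g=-1$ and the rotation of the plane by $2\pi/n$.

Let $X\subset\RR^d$ be an infinite $g$-invariant set whose points have mutual distances bounded below.
Let $\K$ be the complexification of $\ell^2(X,\RR^{2q})$. We write $(\cdot,\cdot)$ for the complex
{\em bilinear} extension of the scalar product, $e_a$ for the standard basis, and $x_a\in X$ for the
position of $e_a$. The algebra $\A$ of observables is generated by elements $\gamma(f)$, linear in
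$f\in\K$, with
\[
   \gamma(f)^*=\gamma(\bar f),\qquad \gamma(f)\gamma(f')+\gamma(f')\gamma(f)=2(f,f').
\]
Put $\gamma_a=\gamma(e_a)$. For a finite set $D\subset X$, the $\gamma_a$ with $x_a\in D$ generate a
full matrix algebra $\A_D$ of size $2^{q|D|}$. The restriction of a state to $\A_D$ is given by a
density matrix $\rho_D$.

The symmetry is an operator $(Uf)(x)=u_xf(g^{-1}x)$ with $u_x\in O(2q)$. We assume that it is
{\em antiperiodic}:
\begin{equation}\label{E:anti}
    U^n\ =\ \eps\ :=\ (-1)^{n+1}.
\end{equation}
For even $n$ this says that the $n$-th power of the symmetry is the fermion parity, which is the
condition imposed on partial reflections and inversions in \cite[Table~I]{SSR2}. For odd $n$ it says
that the symmetry has order $n$. The eigenvalues of $U$ are among the numbers
\[
   \zeta_l=e^{i\theta_l},\qquad \theta_l=\frac{2\pi l}{n},\qquad
   l\in I:=\Big\{-\frac{n-1}2,\ -\frac{n-3}2,\ \ldots,\ \frac{n-1}2\Big\}.
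\]
This set is symmetric with respect to the real axis and does not contain $-1$.

Throughout, $D$ is a non-empty finite $g$-invariant subset of $X$, and $\chi$ is multiplication by its
characteristic function. Positive constants $C,c,M$ may change from line to line. They never depend
on $D$.

\subsection{The free Hamiltonian}
An operator $A$ on $\K$ is called {\em local} if $|A_{ab}|\le Ce^{-c|x_a-x_b|}$. Local operators form
an algebra of bounded operators. We fix a local, self-adjoint, invertible operator $h$ such that
$\bar h=-h$ and $Uh=hU$. Let $P$ be its positive spectral projection, and put
\[
   S=2P-1,\qquad S_D=\chi S\chi,\qquad G(t)=(S+\sgn t)\,e^{-|th|},
\]
where $\sgn 0=0$. The free ground state $\omega_0$ is the quasi-free state with
$\omega_0(\gamma(f)\gamma(f'))=2(f,Pf')$. It is the vacuum $\Omega$ of the Fock space over $\Ran P$.
The second quantization $H_0\ge0$ of $h|_{\Ran P}$ satisfies $[H_0,\gamma(f)]=\gamma(hf)$.

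By a {\em leg} we mean a pair $(t,f)$, where $t\in\RR$ and $f\in\K$ is a real unit vector. It stands
for the field $\gamma(e^{th}f)$. In a time-ordered product the fields are arranged by decreasing $t$,
with the sign of the permutation. Legs with equal times will always have orthogonal vectors. By Wick's
theorem, the expectation in $\omega_0$ of a time-ordered product of legs $(t_a,f_a)$ is the Pfaffian
of the matrix $(f_a,G(t_a-t_b)f_b)$.

\begin{Lem}\label{L:local}
The operator $S$ is local and $|G(t)_{ab}|\le Ce^{-c(|t|+|x_a-x_b|)}$. If $\phi$ is holomorphic near
$[-1,1]$, then $\chi\phi(S_D)$ is local, uniformly in $D$, and
\begin{equation}\label{E:deep}
   \big|\big(\chi\phi(S_D)-\phi(S)\big)_{ab}\big|\ \le\
   Ce^{-c(|x_a-x_b|+\dist(x_a,X\setminus D))}.
\end{equation}
\end{Lem}
\begin{proof}
We use the Combes--Thomas argument. Conjugation by $e^{\mu|x-x_b|}$ changes a local operator $A$ by
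$O(\mu)$ in norm. Hence, if $A$ is self-adjoint, $(A-z)^{-1}$ is local, uniformly for $z$ at a distance
from the spectrum which is bounded below. Cauchy integrals around the two halves of the spectrum of
$h$, and around $[-1,1]$, give all the statements except \eqref{E:deep}. Since
$S-S_D=(1-\chi)S+\chi S(1-\chi)$, the resolvent identity expresses $\chi\phi(S_D)-\phi(S)$ by sums and
contour integrals of operators $A(1-\chi)B$ with uniformly local $A$ and $B$. Such operators satisfy
\eqref{E:deep}.
\end{proof}

\subsection{The interaction}
We consider a formal sum $V=\sum_v w_v\gamma_v$. Here $v$ runs over the non-empty sets of indices which
have even cardinality and whose positions have diameter at most a fixed number, $\gamma_v$ is the
product of the $\gamma_a$, $a\in v$, in some order, $|w_v|\le1$, and $w_v\gamma_v$ is self-adjoint. We
assume that $V$ is invariant under the automorphism $\alpha:\gamma(f)\mapsto\gamma(Uf)$. Let $x_v$ be
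the position of one of the indices in $v$. For $\Lambda,\tau>0$ and $\lambda\in\RR$ set
\begin{equation}\label{E:H}
   H_\Lambda=H_0+\lambda\sum_{|x_v|\le\Lambda}\frac{w_v}{n}\sum_{i=0}^{n-1}\alpha^i(\gamma_v),\qquad
   \omega_{\tau,\Lambda}(A)=
   \frac{\langle\Omega,e^{-\tau H_\Lambda}Ae^{-\tau H_\Lambda}\Omega\rangle}
        {\langle\Omega,e^{-2\tau H_\Lambda}\Omega\rangle}.
\end{equation}
We show in Lemma~\ref{L:ground} that, for small $|\lambda|$, these states converge as
$\tau,\Lambda\to\infty$ to a ground state $\omega_\lambda$ of $H_0+\lambda V$.

\subsection{Partial symmetries and replicas}\label{SS:partial}
Let $W$ be a real orthogonal operator which commutes with $\chi$ and does not have $-1$ in its
spectrum. Using the principal logarithm, define
\[
   \wh W_D\ =\ \exp\Big(\frac14\sum_{x_a,x_b\in D}(\log W)_{ab}\,\gamma_a\gamma_b\Big).
\]
Conjugation by this unitary sends $\gamma(f)$ to $\gamma(W\chi f+(1-\chi)f)$. The operator $\wh U_D$
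is the {\em partial symmetry}.

If $U$ preserves an on-site Fock vacuum, one often normalizes the partial symmetry so that it fixes this
vacuum. The two normalizations differ by a phase which depends only on the modes at the origin, and
they agree if $0\notin X$. Indeed, on the creation operators of a free orbit all the $\zeta_l$ have the
same multiplicity, and $\sum\theta_l=0$.

We shall also use $n$ independent copies of the system, with one-particle space $\K\otimes\CC^n$. We
identify $\K$ with the copy number $0$, and we write $U,S,h$ for $U\otimes1$, $S\otimes1$,
$h\otimes 1$. Let $\sigma$ send copy $j$ to copy $j+1$ for $j<n-1$, and copy $n-1$ to $\eps$ times copy
$0$. Then $\sigma^n=\eps$, just as in \eqref{E:anti}. The next lemma is the fermionic replica
identity, cf.\ \cite{CFH}.

\begin{Lem}\label{L:replica}
If $\omega$ is an even state, then $\omega^{\otimes n}(\wh\sigma_D)=\Tr\rho_D^n$.
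\end{Lem}
\begin{proof}
Let $\tr$ denote the normalized trace, and put $N=q|D|$, $\varrho=2^N\rho_D$. Let $B^{(j)}$ be the
$j$-th copy of an even element $B\in\A_D$. Different copies commute, and
$\wh\sigma_DB^{(j)}=B^{(j+1)}\wh\sigma_D$. By cyclicity of the trace,
\[
   \omega^{\otimes n}(\wh\sigma_D)=\tr\big(\wh\sigma_D\,\varrho^{(0)}\cdots\varrho^{(n-1)}\big)
   =\tr\big(\wh\sigma_D\,(\varrho^n)^{(n-1)}\big).
\]
Changing the sign of one generator $\gamma_a$ in all copies at once preserves $\tr$ and $\wh\sigma_D$.
So only the constant monomial in $\varrho^n$ contributes, and the last expression is
$\tr\wh\sigma_D\cdot\tr\varrho^n$. Finally, $\tr\varrho^n=2^{N(n-1)}\Tr\rho_D^n$ and
$\tr\wh\sigma_D=\prod_{l}\cos(\theta_l/2)^N=2^{N(1-n)}$, because $\prod_l(1+\zeta_l)=2$.
\end{proof}

\subsection{Wick's theorem with a partial symmetry}
For $|\theta|<\pi$ put
\[
   \phi(e^{i\theta},z)=\log\Big(\cos\frac\theta2-iz\sin\frac\theta2\Big),\qquad
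   \psi(e^{i\theta},z)=\frac{i\tan(\theta/2)}{1-iz\tan(\theta/2)}.
\]
Both functions are holomorphic in $z$ near $[-1,1]$.

\begin{Lem}\label{L:wick}
Let $W$ act on $\K$ or on $\K\otimes\CC^n$, be as in Subsection~\ref{SS:partial}, and commute with $S$.
Then
\begin{equation}\label{E:det}
   \langle\Omega,\wh W_D\Omega\rangle\ =\ \exp\Big(\frac12\Tr\chi\,\phi(W,S_D)\Big).
\end{equation}
The expectation of the time-ordered product of $\wh W_D$, placed at time $0$, and of legs $(t_a,f_a)$
with $t_a\ne0$, equals \eqref{E:det} times the Pfaffian of $(f_a,G^W(t_a,t_b)f_b)$, where
\begin{equation}\label{E:GW}
   G^W(t,t')\ =\ G(t-t')+G(t)\,\chi\psi(W,S_D)\,G(-t').
\end{equation}
\end{Lem}
\begin{proof}
Put $T=\chi(W-1)(W+1)^{-1}$. Choose a real orthonormal basis of $\Ran\chi$ in which $W$ is a sum of
plane rotations and of the identity. Then $\wh W_D$ is the product, over the planes, of the factors
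$\cos(\theta/2)(1+T_{12}\gamma_1\gamma_2)$, where $T_{12}=\tan(\theta/2)$. Apply Wick's theorem to each
term of this product. The expectation in question becomes $\prod\cos(\theta/2)$ times a finite
dimensional Grassmann Gaussian expectation with the weight $\exp(\frac12\sum T_{ab}\xi_a\xi_b)$ at time
$0$. For a Grassmann Gaussian with covariance $A$, such a weight produces the factor
$\det(1-AT)^{1/2}$ and replaces $A$ by $A+AT(1-AT)^{-1}A$.

The covariance at time $0$ is $S_D$, and $T(1-S_DT)^{-1}=\chi\psi(W,S_D)$. This gives \eqref{E:GW}. The
operators $T$ and $S_D$ commute, the first is skew-adjoint and the second is self-adjoint. Hence the
spectrum of $1-S_DT$ lies on the line $\operatorname{Re}z=1$. This remains true along the path
$e^{s\log W}$, $0\le s\le 1$, which fixes the branch of the square root and gives \eqref{E:det}.
\end{proof}

If $W^n=\eps$, then Fourier inversion on the set $\{\zeta_l\}$ gives
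\begin{equation}\label{E:fourier}
   \phi(W,z)=\sum_{m=0}^{n-1}W^m\phi_m(z),\qquad
   \phi_m(z)=\frac1n\sum_{l\in I}\zeta_l^{-m}\phi(\zeta_l,z),
\end{equation}
and likewise $\psi(W,z)=\sum W^m\psi_m(z)$. The functions $\phi_m,\psi_m$ are {\em the same for $W=U$
and for $W=\sigma$}.

%------------------------------------------------------------
\section{The expectation of a partial symmetry}\label{S:main}

\subsection{The angle $\Theta$}
Let $0<m<n$ and let $A$ be local. By \eqref{E:kappa}, $|(U^mA)_{aa}|\le Ce^{-c|x_a|}$. Although $U^mA$
need not be of trace class, we can therefore define
\[
   \Tr'(U^mA)\ =\ \sum_a(U^mA)_{aa}.
\]
If $B$ is also local, the sum $\sum_{a,b}(U^mA)_{ab}B_{ba}$ converges absolutely for the same reason.
Hence
\begin{equation}\label{E:cyclic}
   \Tr'(U^mAB)\ =\ \Tr'(BU^mA).
\end{equation}
Set
\begin{equation}\label{E:Theta}
   L_m=\Tr'(U^mP),\qquad
   \Theta\ =\ \frac{\pi}{2in}\sum_{m=1}^{n-1}\frac{(-1)^mL_m}{\sin(\pi m/n)}.
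\end{equation}
Localized traces such as $L_m$ are known in band theory as topological crystalline markers
\cite{MH}. The numbers $\Tr'U^m$ satisfy $\Tr'U^{n-m}=\eps\Tr'U^m$, so their contributions to a sum of
the form \eqref{E:Theta} cancel. We may thus replace $P$ by $S/2$ in the definition of $\Theta$.
As $U$ is real and $S$ is purely imaginary, $\Theta$ is real.

Let $R=\dist(0,X\setminus D)$ be the inner radius of $D$, and let
$b(x)=\dist(x,D)+\dist(x,X\setminus D)$.

\begin{Thm}\label{T:main}
There are $\lambda_0,C,c>0$ such that, for all $\lambda\in[-\lambda_0,\lambda_0]$ and all finite
$g$-invariant sets $D$,
\begin{equation}\label{E:main}
   \omega_\lambda(\wh U_D)\ =\ e^{i\Theta+\delta_D}\,\big(\Tr\rho_D^n\big)^{1/n},
   \qquad |\delta_D|\le Ce^{-cR}.
\end{equation}
Here $\rho_D$ is the reduced density matrix of $\omega_\lambda$, and $\Theta$ is the number
\eqref{E:Theta}, which does not depend on $\lambda$, $V$ or $D$. Moreover,
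\begin{equation}\label{E:area}
   0\ \le\ -\log\Tr\rho_D^n\ \le\ C\sum_{x\in X}e^{-c\,b(x)}.
\end{equation}
\end{Thm}

\begin{Rem}
a. If $X$ is a lattice, the right-hand side of \eqref{E:area} is at most a constant times the number of
boundary sites of $D$. This is the area law for the modulus. By \eqref{E:main}, every term of
$\log|\omega_\lambda(\wh U_D)|$ which survives as $R\to\infty$, including the constant term, is
determined by the $n$-th R\'enyi entropy. We do not claim that the constant term is topological.

b. We do not treat the other sign in \eqref{E:anti}. There the theorem is false as stated: for even
$n$, the expectation can change its sign as $D$ grows, even in a product state \cite{ZMKB}.
\end{Rem}

\subsection{Proof of Theorem~\ref{T:main} for $\lambda=0$}\label{SS:free}
The trace of $\sigma^m$ on $\CC^n$ vanishes for $0<m<n$. By Lemma~\ref{L:replica}, \eqref{E:det} and
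\eqref{E:fourier},
\begin{align*}
   \Tr\rho_D^n\ &=\ \exp\Big(\frac n2\Tr\chi\phi_0(S_D)\Big),\\
   \omega_0(\wh U_D)\ &=\ \exp\Big(\frac12\Tr\chi\phi_0(S_D)
        +\frac12\sum_{m=1}^{n-1}\Tr U^m\chi\phi_m(S_D)\Big).
\end{align*}
The symmetry $l\mapsto-l$ of the spectrum shows that $\phi_0$ is real on $[-1,1]$. Thus the first term in
the last exponent, which is the only one that grows with $D$, does not contribute to the phase. It
equals $\frac1n\log\Tr\rho_D^n$.\footnote{For elliptic operators, a reflection symmetry of the spectrum
is used in \cite{AB} to reduce the phase of a determinant to a topological quantity.}

For $0<m<n$, the estimates \eqref{E:deep} and \eqref{E:kappa} give
\[
   \big|\Tr U^m\chi\phi_m(S_D)-\Tr'U^m\phi_m(S)\big|\ \le\
   C\sum_{x\in X}e^{-c(|x|+\dist(x,X\setminus D))}\ \le\ Ce^{-cR}.
\]
Since $S^2=1$, we have $\phi(\zeta_l,S)=-i\theta_lS/2$. Differentiating
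$\sum_{l\in I}e^{-ilx}=\sin(nx/2)/\sin(x/2)$ at $x=2\pi m/n$, we get
\begin{equation}\label{E:sum}
   \sum_{l\in I}l\,\zeta_l^{-m}\ =\ \frac{in(-1)^m}{2\sin(\pi m/n)},\qquad 0<m<n.
\end{equation}
Therefore $\phi_m(S)=\pi(-1)^mS/(2n\sin(\pi m/n))$ and
$\frac12\sum_{m>0}\Tr'U^m\phi_m(S)=i\Theta$. This proves \eqref{E:main}. Finally, $\phi_0(S)=0$, so
\eqref{E:area} follows from \eqref{E:deep}. \hfill$\square$

%------------------------------------------------------------
\section{Topological calculation of the angle}\label{S:quant}

In this section we show that $\Theta$ is a homotopy invariant and express it through an index.

\begin{Prop}\label{P:stable}
Let $h_s$, $0\le s\le1$, be a norm $C^1$ family of invertible free Hamiltonians commuting with $U$,
such that $h_s$ and $dh_s/ds$ are uniformly local. Then the numbers $L_m$, and hence $\Theta$, do not
depend on $s$.
\end{Prop}
\begin{proof}
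By the Cauchy formula, the derivative $\dot P$ is uniformly local, so we may differentiate under $\Tr'$.
From $P^2=P$ we get $\dot P=[[\dot P,P],P]$. Since $P$ commutes with $U$, \eqref{E:cyclic} gives
$\Tr'(U^m\dot P)=0$.
\end{proof}

\subsection{An equivariant index}
Let $u_\pm$ be unitary $r\times r$ matrices, and let $F:S^{d-1}\to U(r)$ be a smooth map with
$F(gx)u_+=u_-F(x)$. Extend $F$ to $\RR^d$ as a homogeneous function of degree zero, with $F(0)=0$. On
$\K\otimes\CC^r$ put $U_\pm=U\otimes u_\pm$. Consider $Q=PFP$ as an operator on $\Ran P\otimes\CC^r$.
It satisfies $QU_+=U_-Q$.

\begin{Lem}\label{L:index}
The operator $Q$ is Fredholm and, for $0<m<n$,
\[
   \big(\Tr u_+^m-\Tr u_-^m\big)L_m\ =\ \Tr\big(U_+^m|_{\Ker Q}\big)-\Tr\big(U_-^m|_{\Ker Q^*}\big).
\]
\end{Lem}
\begin{proof}
For $x,y\in X$ we have $\|F(x)-F(y)\|\le C|x-y|/(1+|x|)$. Hence the entries of
\[
   P-Q^*Q\ =\ P(1-F^*F)P+PF^*[F,P]P
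\]
are bounded by $C(1+|x_a|)^{-1}e^{-c|x_a-x_b|}$. The same holds for $P-QQ^*$. The $(d+1)$-st powers of
these operators have summable entries and are thus of trace class. In particular, $Q$ is Fredholm.
Since $Q$ identifies the eigenspaces of $Q^*Q$ and $QQ^*$ with non-zero eigenvalue equivariantly, the
right-hand side in the lemma equals
\[
   \Tr U_+^m(P-Q^*Q)^{d+1}-\Tr U_-^m(P-QQ^*)^{d+1}.
\]
Replace $\Tr$ by $\Tr'$ and expand the powers. By \eqref{E:cyclic},
$\Tr'U_+^m(Q^*Q)^j=\Tr'U_-^m(QQ^*)^j$ for $j\ge1$. Only $\Tr'U_+^mP-\Tr'U_-^mP$ remains.
\end{proof}

If $d$ is even, we identify $\RR^d$ with $\CC^{d/2}$ so that $g$ is unitary. If $d=2$, we denote by
$\nu$ the index of $PFP$ for $F(z)=z/|z|$. This is the Chern number of $P$, cf.\ \cite{BES}. With a
suitable orientation of the plane, $\nu/2$ is the chiral central charge.

\begin{Thm}\label{T:quant}
\textup{a.} If $g=-1$, then $\Theta\in 2^{-\lfloor d/2\rfloor}\frac\pi4\,\ZZ$. Thus $e^{i\Theta}$ is an
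eighth root of unity for $d=1$, and a sixteenth root of unity for $d=2,3$.

\textup{b.} If $d$ is even, put $\tilde g=g\oplus e^{2\pi i/n}\in U(d/2+1)$. There is a virtual
character $\xi$ of $\ZZ/n$, given by an equivariant index, such that
\begin{equation}\label{E:eta}
   \Theta\ =\ -\frac\pi n\sum_{m=1}^{n-1}\frac{\xi(m)}{\det_{\CC}(1-\tilde g^m)}.
\end{equation}

\textup{c.} If $d=2$ and $g$ is the rotation by $2\pi/n$, then
\begin{equation}\label{E:2d}
   \Theta\ \equiv\ \frac{\pi\nu\,(n^2-1)}{12\,n}
\end{equation}
modulo $\pi/n$ for odd $n$, and modulo $\pi/(2n)$ for even $n$.
\end{Thm}
\begin{proof}
a. Let $r=2^{\lfloor d/2\rfloor}$ and $F(x)=\sum x_j\Gamma_j$, where the $\Gamma_j$ are anticommuting
self-adjoint unitary $r\times r$ matrices. Take $u_\pm=\pm1$. Then $Q=Q^*$, and Lemma~\ref{L:index}
gives $rL_1=\Tr(U|_{\Ker Q})\in i\ZZ$. By \eqref{E:Theta}, $\Theta=i\pi L_1/4$.

b. Let $u_\pm$ be the actions of $g$ on the even and the odd part of the exterior algebra of
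$\CC^{d/2}$. Let $F(x)$ be the sum of the exterior multiplication by $x$ and of its adjoint. Then
$\Tr u_+^m-\Tr u_-^m=\det_\CC(1-g^m)$ and $U_\pm^n=\eps$. Hence
\begin{equation}\label{E:N}
   \det\nolimits_\CC(1-g^m)\,L_m\ =\ \sum_{l\in I}N_l\,\zeta_l^m,
\end{equation}
where $N_l\in\ZZ$ is the index of $Q$ between the $\zeta_l$-eigenspaces of $U_+$ and $U_-$. The numbers
$-e^{i\pi/n}\zeta_l$ are $n$-th roots of unity, so $\xi(m)=\sum N_l(-e^{i\pi/n}\zeta_l)^m$ is a virtual
character. Substituting $1/\sin x=-2ie^{ix}/(1-e^{2ix})$ into \eqref{E:Theta} we obtain \eqref{E:eta}.

c. Put $p_l=\frac1n\sum_{m=1}^{n-1}\zeta_l^{-m}L_m$. By \eqref{E:sum},
$\Theta=-\frac\pi n\sum l\,p_l$. Since $\sum N_l=\nu$, the identity \eqref{E:N} gives
$p_l-p_{l-1}=N_l-\nu/n$. Thus $p_l=p-\nu l/n+k_l$, where $k_l\in\ZZ$ and $p$ does not depend on $l$. It
remains to use $\sum l=0$ and $\sum l^2=n(n^2-1)/12$, and to note that $l\in\ZZ$ for odd $n$ and
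$2l\in\ZZ$ for even $n$.
\end{proof}

\begin{Rem}
a. Up to conventions, the sum in \eqref{E:eta} is the one which gives the $\eta$-invariant of the
twisted Dirac operator on the lens space $S^{d+1}/\langle\tilde g\rangle$, cf.\ \cite{APS}. This is the
space-time associated with a partial rotation in \cite{SSR2}.

b. For even $n$, the right-hand side of \eqref{E:2d} differs from $-\pi\nu(n^2+2)/(24n)$ by
$\pi\nu n/8$, which is a multiple of $\pi/(2n)$. So \eqref{E:2d} agrees with the dependence on the
central charge obtained from conformal field theory in \cite{SSR2,ZMKB}.
\end{Rem}

\subsection{Examples: topological superconductors}
Let $X=(\ZZ+\frac12)^d$. Let $\alpha_1,\ldots,\alpha_d,\beta$ be anticommuting real orthogonal
$2q\times2q$ matrices, with $\alpha_j$ symmetric and $\beta$ antisymmetric. Put $(Uf)(x)=\beta f(-x)$,
and let $h$ be the convolution operator with the symbol
\[
   h(k)=\sum_j\alpha_j\sin k_j+i\beta\Big(\mu+\sum_j(1-\cos k_j)\Big).
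\]
The number $L_1$ is the sum of the Fourier coefficients of $\Tr\beta P(k)$ over the vectors with all
coordinates odd. Writing $|k|$ for the number of non-zero coordinates, we get
\[
   L_1=2^{-d}\sum_{k\in\{0,\pi\}^d}(-1)^{|k|}\Tr\beta P(k)
      =-iq\,2^{-d}\sum_{k\in\{0,\pi\}^d}(-1)^{|k|}\sgn(\mu+2|k|).
\]
Hence $\Theta=0$ for $\mu>0$, and $\Theta=-\pi q/2^{d+1}$ for $-2<\mu<0$.

For $d=1$, $q=1$ this is the Kitaev chain, and $\Theta=-\pi/4$. For $d=2$, $q=1$ it is the $p+ip$
superconductor, and $\Theta=-\pi/8$. For $d=3$, $q=2$ it is a lattice model of ${}^3$He-B, and
$\Theta=-\pi/8$. Since $\Theta$ is additive under direct sums, for $d\le3$ all the roots of unity
allowed by Theorem~\ref{T:quant}.a occur. By Theorem~\ref{T:main}, they persist under weak symmetric
interactions.

%------------------------------------------------------------
\section{Weak interactions}\label{S:weak}

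\subsection{The idea of the proof}
We work with $n$ copies of the system and compare two insertions, $\wh U_D$ in every copy and
$\wh\sigma_D$. Far from the origin, the $n$ images of a small ball under the powers of $g$ are far
from each other and behave as $n$ independent copies. We then have an $n\times n$ array of copies of
the ball, whose rows are shifted by $U$ and whose columns are shifted by $\sigma$. Transposing the
array exchanges the two insertions. Near the origin this argument fails, but there both insertions are
true symmetries and have no effect. The transposition exists only locally, so we apply it to the
individual terms of a convergent expansion of the logarithm.

\subsection{Connected Pfaffians}
The estimate in Lemma~\ref{L:tree} is a standard tool for fermionic expansions, cf.\ \cite{PS,DS}. We
include the proof in the form which we need.

We say that an antisymmetric $N\times N$ matrix $A$ has {\em Pfaffian bound} $\delta$ if
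\[
   \big|\Pf\big(\langle u_a,u_b\rangle A_{ab}\big)_{a,b\in J}\big|\ \le\ \delta^{|J|}
\]
for all sets $J$ of even cardinality and all unit vectors $u_a$ in a real Euclidean space. The
expansion $\Pf(A+A')=\sum_J\pm\Pf A_J\Pf A'_{J^c}$ shows that Pfaffian bounds add when matrices are
added. If $A_{ab}$ is the scalar product of two vectors of norm at most $\delta$, depending on $a$ and
on $b$ respectively, then $A$ has Pfaffian bound $\delta$. This follows from $\Pf^2=\det$ and Gram's
inequality. In particular, $\|A\|^{1/2}$ is always a Pfaffian bound.

Suppose that the indices are divided into $k$ consecutive blocks of even sizes $p_1,\ldots,p_k$. Each
pairing in the expansion of $\Pf A$ defines a graph whose vertices are the blocks. Let $\Pf^cA$ be the
sum of the terms for which this graph is connected.

\begin{Lem}\label{L:tree}
Suppose that $A$ has Pfaffian bound $\delta\ge1$ and that its entries between the blocks $r$ and $s$ are
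bounded by $F_{rs}$. Then
\[
   |\Pf^cA|\ \le\ \delta^N\prod_rp_r!\ \sum_{T}\prod_{\{r,s\}\in T}F_{rs},
\]
where $T$ runs over the trees on $\{1,\ldots,k\}$ in which each vertex $r$ has degree at most $p_r$.
\end{Lem}
\begin{proof}
Let $A(z)$ be obtained by multiplying the entries between the blocks $r\ne s$ by $z_{rs}=z_{sr}$. The
forest formula of Brydges--Kennedy and Abdesselam--Rivasseau \cite{BK,AR} gives
\[
   \Pf^cA=\sum_T\int_{[0,1]^T}\Big(\prod_{\{r,s\}\in T}\frac{\partial}{\partial z_{rs}}\Big)
          \Pf A(z)\Big|_{z=z(T,w)}\,dw .
\]
Here $z_{rs}(T,w)$ is the minimum of $w$ along the path from $r$ to $s$ in $T$. With $z_{rr}=1$, this
matrix is positive semidefinite \cite{AR}, hence a Gram matrix of unit vectors. Each derivative removes
one index from each of two blocks and produces the corresponding entry of $A$. There are at most
$\prod p_r!$ ways to choose these indices, and the remaining Pfaffian is bounded by $\delta^N$.
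\end{proof}

For numbers $d_{rs}\ge0$ with $d_{rr}=0$ put $\T_\mu=\sum_T\prod_{\{r,s\}\in T}e^{-\mu d_{rs}}$, where the
sum is over all trees on $\{1,\ldots,k\}$.

\begin{Cor}\label{C:lip}
Let $p_r\le p$. Suppose that $A$ and $A'$ have Pfaffian bound $\delta$, and that their entries between
the blocks $r,s$ are bounded by $Be^{-2\mu d_{rs}}$. If all the entries of $A-A'$ are bounded by
$\eta^2$, then
\[
   |\Pf^cA-\Pf^cA'|\ \le\ M^k\,\eta\,\T_\mu,\qquad M=M(p,\delta,B).
\]
\end{Cor}
\begin{proof}
Note that $N\le pk$. If $N\eta\ge1$, apply Lemma~\ref{L:tree} to each matrix. Otherwise let $z\in\CC$,
$|z|\le1/(N\eta)$. Taking the geometric mean of the two bounds for $A'-A$, we see that the entries of
$z(A'-A)$ are at most $N^{-1}\sqrt{2B}\,e^{-\mu d_{rs}}$. So this matrix has norm at most $\sqrt{2B}$.
By Lemma~\ref{L:tree}, the polynomial $\Pf^c(A+z(A'-A))$ is bounded by $M^k\T_\mu$ on this disc. By the
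Schwarz lemma, its values at $0$ and $1$ differ by at most $2N\eta M^k\T_\mu$.
\end{proof}

\subsection{The expansion}\label{SS:expansion}
Let $H$ be the sum of the Hamiltonians \eqref{E:H} of the $n$ copies. For $W\in\{1,U,\sigma\}$, acting on
$\K\otimes\CC^n$, put
\[
   Z^W(\lambda)=\frac{\langle\Omega,e^{-\tau H}\wh W_De^{-\tau H}\Omega\rangle}
                     {\langle\Omega,\wh W_D\Omega\rangle}.
\]
The interaction in $H$ is bounded, so $Z^W$ is an entire function. Write $y=(v,t)$, and let $\int dy$
denote summation over $|x_v|\le\Lambda$ and integration over $|t|\le\tau$. Given $y_r=(v_r,t_r)$,
$r=1,\ldots,k$, set
\[
   x_r=x_{v_r},\qquad d_{rs}=|t_r-t_s|+\min_m|x_r-g^mx_s|.
\]
These numbers satisfy the triangle inequality. We may assume that the times $t_r$ are distinct and
non-zero.

Choose {\em labels} $(i_r,j_r)\in(\ZZ/n)^2$, and let the $r$-th block consist of the legs
\begin{equation}\label{E:legs}
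   \big(t_r,\ U^{i_r}\sigma^{j_r}e_a\big),\qquad a\in v_r.
\end{equation}
Adding $n$ to a label multiplies an even number of legs by $\eps$, which does not affect any
Pfaffian. Let $A^W$ be the matrix of the covariance \eqref{E:GW} on these legs, and define
\[
   \Phi^W(y_1,\ldots,y_k)\ =\ \prod_r\frac{w_{v_r}}n\ \sum_{\text{labels}}\Pf^cA^W.
\]
The Dyson series, Lemma~\ref{L:wick}, and the decomposition of a graph into connected components give
the identity of formal power series
\begin{equation}\label{E:log}
   Z^W=\exp E^W,\qquad
   E^W(\lambda)=\sum_{k\ge1}\frac{(-\lambda)^k}{k!}\int\Phi^W\,dy_1\cdots dy_k .
\end{equation}

We check that the estimates of the previous subsection apply to $A^W$, uniformly in
$D,\tau,\Lambda$. The first term in \eqref{E:GW} has Pfaffian bound $1$. Indeed, by Wick's theorem for
$h\otimes1$, the relevant Pfaffian is
\[
   \pm\big\langle\Omega,\ \gamma(f_1\otimes u_1)\,e^{-(t_1-t_2)H_0}\,\gamma(f_2\otimes u_2)\,
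   e^{-(t_2-t_3)H_0}\cdots\Omega\big\rangle,\qquad t_1\ge t_2\ge\cdots,
\]
and every factor has norm at most $1$. The second term has a Pfaffian bound depending only on $n$, by
Gram's inequality, since $\|G(t)\|\le2$ and $\|\psi(W,S_D)\|\le\cot(\pi/2n)$. Next, for $W=U$ and
$W=\sigma$,
\begin{equation}\label{E:Gm}
   G^W=\sum_{m=0}^{n-1}W^mG_m,\qquad
   G_m(t,t')=\delta_{m0}\,G(t-t')+G(t)\chi\psi_m(S_D)G(-t').
\end{equation}
The operators $G_m$ act on $\K$, commute with $U$, and do not depend on $W$. By Lemma~\ref{L:local},
\begin{equation}\label{E:defect}
   \big|\big(G(t)\chi\psi_m(S_D)G(-t')\big)_{ab}\big|\ \le\
   Ce^{-c(|t|+|t'|+|x_a-x_b|+\dist(x_a,D))}.
\end{equation}
Hence the entries of $A^W$ are bounded by $Be^{-2\mu d_{rs}}$ for some $B,\mu>0$, which we now fix. So
\begin{equation}\label{E:Phi}
   |\Phi^W|\ \le\ M^k\T_{2\mu}.
\end{equation}
There are $k^{k-2}\le e^kk!$ trees. Integrating over the leaves one after another, we obtain
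\begin{equation}\label{E:trees}
   \sup_{y_1}\int\T_\mu\,dy_2\cdots dy_k\ \le\ M^kk!.
\end{equation}
Thus \eqref{E:log} converges on a disc $|\lambda|\le\lambda_0$ which does not depend on
$D,\tau,\Lambda$, and $Z^W\neq0$ on this disc. Below we decrease $\lambda_0$ finitely many times.

\begin{Lem}\label{L:ground}
For $\lambda\in[-\lambda_0,\lambda_0]$ the limit
$\omega_\lambda=\lim_{\tau,\Lambda\to\infty}\omega_{\tau,\Lambda}$ exists. It is a ground state, that is,
$\omega_\lambda(A^*[H_0+\lambda V,A])\ge0$ for every polynomial $A$ in the $\gamma_a$.
\end{Lem}
\begin{proof}
We use the same expansion with one copy and $W=1$. If $A$ is an even monomial,
$\omega_{\tau,\Lambda}(A)$ is the sum over $k\ge0$ of the connected terms with one additional block,
formed by the factors of $A$ at time $0$. The entries between this block and block $r$ are at most
$C_Ae^{-c(|t_r|+|x_r|)}$. In Lemma~\ref{L:tree} the degree of this block is bounded in terms of $A$.
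Hence the $k$-th term is at most $C_A(M|\lambda|)^k$, with $M$ independent of $A$. The limit exists by
dominated convergence. Odd monomials have expectation zero, and polynomials are dense in $\A$.

Now fix $\Lambda$, let $A$ be any monomial, and take for the additional block the factors of $A^*$ at
time $\tau$ together with those of $A$ at time $-\tau$. The same estimate, with $\tau-|t_r|$ in place of
$|t_r|$, gives
\[
   \langle A\Omega,e^{-2\tau H_\Lambda}A\Omega\rangle\ \le\
   C_A\langle\Omega,e^{-2\tau H_\Lambda}\Omega\rangle\qquad\text{for all }\tau>0.
\]
The vectors $A\Omega$ span a dense subspace. So $H_\Lambda\ge E$, where $E$ is the minimum of the support
of the spectral measure of $\Omega$. The normalized vectors $\Omega_\tau$ proportional to
$e^{-\tau H_\Lambda}\Omega$ satisfy $(H_\Lambda-E)\Omega_\tau\to0$. Therefore, for a polynomial $A$,
\[
   \omega_{\tau,\Lambda}(A^*[H_\Lambda,A])=\langle A\Omega_\tau,(H_\Lambda-E)A\Omega_\tau\rangle+o(1)
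   \ \ge\ o(1),\qquad\tau\to\infty.
\]
For large $\Lambda$ we have $[H_\Lambda,A]=[H_0+\lambda V,A]$, and the lemma follows.
\end{proof}

\subsection{Comparison of the two insertions}
The next estimate is the main step of the proof.

\begin{Prop}\label{P:compare}
Uniformly in $D$ and in $y_1,\ldots,y_k$,
\begin{align}
   |\Phi^U-\Phi^\sigma|\ &\le\ M^ke^{-c(R+|x_1|+|t_1|)}\,\T_\mu,\label{E:comp1}\\
   |\Phi^\sigma-\Phi^1|\ &\le\ M^ke^{-c(b(x_1)+|t_1|)}\,\T_\mu.\label{E:comp2}
\end{align}
\end{Prop}
\begin{proof}
Put $\ell=R+|x_1|+|t_1|$. If $d_{1r}>\kappa\ell/100$ for some $r$, then every tree has total length
greater than $\kappa\ell/100$. Hence $\T_{2\mu}\le e^{-c\ell}\T_\mu$, and \eqref{E:comp1} follows from
\eqref{E:Phi}. From now on we assume that
\[
   d_{1r}\ \le\ \kappa\ell/100\ \le\ \ell/50\qquad\text{for all } r.
\]
We write $\approx$ for equality of matrix entries up to $Ce^{-c\ell}$. By Corollary~\ref{C:lip}, two
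matrices related by $\approx$ have connected Pfaffians which differ by at most $M^ke^{-c\ell}\T_\mu$.
The sum over the labels has $n^{2k}$ terms. So it is enough to match the terms of $\Phi^U$ and
$\Phi^\sigma$ in this sense. There are three cases.

\smallskip\noindent{\em Case 1: $|t_1|\ge\ell/4$.} Then $|t_r|\ge\ell/5$ for all $r$. By
\eqref{E:defect}, $A^U\approx A^1\approx A^\sigma$.

\smallskip\noindent{\em Case 2: $|x_1|\ge\ell/4$.} Choose $m_r$ with
$|g^{m_r}x_r-x_1|\le\kappa\ell/100$. Replacing $e_a$ by $f=U^{m_r}e_a$ in \eqref{E:legs} only shifts the
label $i_r$ and does not change $\Phi^W$. Let $f,f'\in\K$ be any two of the vectors so obtained. If $n$
does not divide $m$, then by \eqref{E:kappa} the supports of $f$ and $U^mf'$ are at distance at least
$\kappa\ell/5-C$.

Put $e(m)=\eps^{m/n}$ if $n$ divides $m$, and $e(m)=0$ otherwise. By \eqref{E:anti} and the uniform
locality of $G_m$, for all integers $i,j$,
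\[
   (f,U^i\sigma^jG_mf')\ =\ e(j)\,(f,G_mU^if')\ \approx\ e(i)\,e(j)\,(f,G_mf'),
\]
where we omit the time arguments. Hence, by \eqref{E:Gm},
\begin{align*}
   \big(U^i\sigma^jf,\ G^U\,U^{i'}\sigma^{j'}f'\big)\ &\approx\
        \sum_m e(m+i'-i)\,e(j'-j)\,(f,G_mf'),\\
   \big(U^j\sigma^if,\ G^\sigma\,U^{j'}\sigma^{i'}f'\big)\ &\approx\
        \sum_m e(j'-j)\,e(m+i'-i)\,(f,G_mf').
\end{align*}
The right-hand sides are equal. Thus the matrix $A^U$ with labels $(i_r,j_r)$ is related by $\approx$
to the matrix $A^\sigma$ with labels $(j_r,i_r)$.

\smallskip\noindent{\em Case 3: $|t_1|,|x_1|<\ell/4$.} Then $R>\ell/2$, and all the legs are at distance
at least $\ell/5-C$ from $X\setminus D$. Let $W=U$ or $W=\sigma$. By \eqref{E:deep}, up to $\approx$ we
may replace $\chi\psi(W,S_D)$ in \eqref{E:GW} by
\[
   \psi(W,S)\ =\ \tfrac12\,P(W-1)+\tfrac12\,(1-P)(1-W^{-1}).
\]
Recall that $G(t)=2Pe^{-|th|}$ for $t>0$, and $G(t)=-2(1-P)e^{-|th|}$ for $t<0$. So the covariance
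becomes
\[
   \begin{cases}
     G(t-t'),&tt'>0,\\
     G(t-t')\,W,&t>0>t',\\
     W^{-1}G(t-t'),&t<0<t'.
   \end{cases}
\]
This is the free covariance of the legs in which $f$ is replaced by $Wf$ at all negative times. This
replacement only shifts the labels of the blocks with $t_r<0$. Hence both $\Phi^U$ and $\Phi^\sigma$ are
within $M^ke^{-c\ell}\T_\mu$ of $\Phi^1$. This proves \eqref{E:comp1}.

\smallskip
For \eqref{E:comp2} put $\ell=b(x_1)+|t_1|$ instead, and reduce as before to $d_{1r}\le\ell/50$. If
$|t_1|\ge\ell/2$ or $\dist(x_1,D)\ge\ell/2$, then $A^\sigma\approx A^1$ by \eqref{E:defect}. Otherwise
$\dist(x_1,X\setminus D)\ge\ell/2$, and the argument of Case 3 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Insert Proposition~\ref{P:compare} into \eqref{E:log}, use \eqref{E:trees}, and integrate over $y_1$.
For $|\lambda|\le\lambda_0$ we obtain, uniformly in $\tau$ and $\Lambda$,
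\begin{equation}\label{E:final}
   |E^U-E^\sigma|\le Ce^{-cR},\qquad |E^\sigma-E^1|\le C\sum_{x\in X}e^{-c\,b(x)}.
\end{equation}
For real $\lambda$ let $u(\lambda)=\omega_{\tau,\Lambda}(\wh U_D)$, and let $s(\lambda)>0$ be the value of
$\Tr\rho_D^n$ in the state $\omega_{\tau,\Lambda}$. The copies are independent, so Lemma~\ref{L:replica}
gives
\[
   \Big(\frac{u(\lambda)}{u(0)}\Big)^n=\frac{Z^U}{Z^1}=e^{E^U-E^1},\qquad
   \frac{s(\lambda)}{s(0)}=\frac{Z^\sigma}{Z^1}=e^{E^\sigma-E^1}.
\]
All these functions are continuous on $[-\lambda_0,\lambda_0]$, and $E^W(0)=0$. Therefore $E^\sigma-E^1$
is real and
\[
   \frac{u(\lambda)}{s(\lambda)^{1/n}}\ =\ \frac{u(0)}{s(0)^{1/n}}\ e^{(E^U-E^\sigma)/n}.
\]
Together with \eqref{E:final} and Subsection~\ref{SS:free}, this proves \eqref{E:main} and
\eqref{E:area} for the states $\omega_{\tau,\Lambda}$. Both statements concern only the finite
dimensional algebra $\A_D$, so they pass to the limit $\omega_\lambda$. \hfill$\square$

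%------------------------------------------------------------
\section{A counterexample at strong coupling}\label{S:counter}

In this section we show that the conclusion of Theorem~\ref{T:main} does not extend to a whole gapped
phase. We place a short-range entangled chain along the boundary of the region. This device is known
from the examples of spurious topological entanglement entropy due to Bravyi and to Zou and Haah
\cite{ZH}, and of spurious modular commutators due to Gass and Levin \cite{GL1}. The additional point
here is to make the resulting sum negative.

Let $X$ be the triangular lattice without the origin, and let $g$ be the rotation by $2\pi/6$. Each site
carries $q$ complex modes, and $u_x=\pm1$, with product $-1$ along each orbit. Let $X_\ell$ be the set
of the $6\ell$ sites at graph distance $\ell$ from the origin, and put
$D_\ell=X_1\cup\dots\cup X_\ell$. In the Fock vacuum, the expectation of $\wh U_{D_\ell}$ equals $1$.

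\begin{Thm}\label{T:counter}
For $q$ large enough there is a continuous path of symmetric Hamiltonians, with uniformly bounded range
and interaction strength, each with a unique ground state and with gap $1$, which starts at the
particle number operator and whose final ground state $\omega$ satisfies
\[
   \omega(\wh U_{D_\ell})\ =\ -\tfrac12\cdot6^{-25\ell}\qquad\text{for all }\ell\ge1.
\]
\end{Thm}

\subsection{Construction of the state}
Let $\Gamma=(\ZZ/6)^6/\langle(1,\ldots,1)\rangle$. It is a group of order $6^5$. Let $E\subset\Gamma$
consist of the images of the six standard generators. Take three unit vectors in $\RR^2\subset\CC^2$
with pairwise scalar products $-1/2$. Assign them to the elements of $E$, writing $s\mapsto v_s$, so that
each vector is used twice. Let $v_0$ be the first basis vector of $\CC^2$.

Give each site an {\em inner register} $\CC[\Gamma]\otimes\CC^2$ and an {\em outer register}
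$\CC[\Gamma]\otimes\CC[\Gamma]$, with reference vectors $|0,v_0\rangle$ and $|0,0\rangle$. Embed their
tensor product into the even part of the Fock space of the site, in the same way at all sites, so that
the reference vector is the vacuum. By Subsection~\ref{SS:partial}, $\wh U_D$ fixes the vacuum. Hence it
acts on the registers by permuting the sites.

Number the sites of $X_\ell$ cyclically by $j\in\ZZ/6\ell$, so that the corners are the multiples of
$\ell$ and $g$ is the shift by $\ell$. Choose a $g$-equivariant injection $j\mapsto j'$ of $X_\ell$ into
$X_{\ell+1}$ which moves each site to a neighbor. Let $\Psi_\ell$ be the normalization of the vector
\[
   \sum_{b,\,s}\ \bigotimes_{j\in\ZZ/6\ell}
   \big|\,b_{j+1}-b_j+s_j,\ v_{s_j}\big\rangle_{j}^{\rm inner}\otimes
   \big|\,b_j,\ s_j\big\rangle_{j'}^{\rm outer}.
\]
Here $b_j$ runs over $\Gamma$, while $s_j$ runs over $E$ at the six corners and is zero elsewhere. Let
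$\omega$ be the product of all the $\Psi_\ell$ and of the reference vectors of the unused registers.

This state is obtained from the vacuum by two layers of gates. The first layer puts the outer registers
into uniform superpositions of the allowed $(b_j,s_j)$. The second layer writes the inner register at
$j$, controlled by the outer registers at $j'$ and $(j+1)'$. Extend each gate by the identity on the
orthogonal complement of the register spaces of the sites on which it acts. The gates are even and have
bounded range. Within a layer they commute and are permuted by the symmetry. Raise all the gates to the
power $t\in[0,1]$, using a fixed branch of the logarithm, and conjugate the number operator by the
resulting circuit. This gives a path of Hamiltonians with the properties stated in the theorem.

\subsection{Proof of Theorem~\ref{T:counter}}
The vectors $\Psi_k$ with $k<\ell$ lie inside $D_\ell$ and are fixed by the rotation. Those with $k>\ell$
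lie outside. So only $\Psi_\ell$ contributes. Its outer registers record $(b,s)$. Hence the reduced state
of its inner registers is the uniform mixture, over $(b,s)$, of the product vectors
$\bigotimes_j|a_j,v_{s_j}\rangle$ with $a_j=b_{j+1}-b_j+s_j$.

In such a vector the expectation of the rotation is zero unless the sequence $a$ is $\ell$-periodic. In
that case it equals
\[
   \Delta(s)\ =\ \prod_{i\in\ZZ/6}\big\langle v_{s_{i\ell}},v_{s_{(i+1)\ell}}\big\rangle.
\]
For fixed $s$, the sequence $a$ is uniformly distributed over the $|\Gamma|^{6\ell-1}$ solutions of
$\sum a_j=\sum s_j$. There are $|\Gamma|^\ell$ periodic sequences, and each has sum zero because
$6\Gamma=0$. Consequently,
\begin{equation}\label{E:count}
   \omega(\wh U_{D_\ell})\ =\ |\Gamma|^{1-5\ell}\,6^{-6}\sum_{s:\ \sum s_j=0}\Delta(s).
\end{equation}

Six elements of $E$ have sum zero exactly when the multiplicities of all the generators are congruent
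modulo $6$. So either they are all equal, or they are all different. The first kind contributes $6$ to
the sum. The second kind contributes $2^3$ times a sum over the $90$ words in which each of our three
vectors occurs twice. A word with $r$ cyclic changes of letter has $\Delta=(-1/2)^r$. By inclusion and
exclusion, the numbers of words with $r=3,4,5,6$ are $12,18,36,24$. Hence the sum in \eqref{E:count} is
\[
   6+8\Big(-\frac{12}{8}+\frac{18}{16}-\frac{36}{32}+\frac{24}{64}\Big)\ =\ -3.
\]
Since $|\Gamma|=6^5$, the theorem follows. \hfill$\square$

%------------------------------------------------------------
\end{document}
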